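\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\renewcommand{\thelemma}{A\arabic{lemma}}
\DeclareMathOperator*{\ave}{ave}
\DeclareMathOperator{\re}{Re}
\newcommand{\TT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{\Large Country Ranking under Pervasive Measurement Bias:\\ Global Solution of Nonconvex Linking and Confidence Sets for Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
International assessments rank countries by the group means of an item response model, and these means are confounded with differential item functioning (DIF). A recent method removes the confounding by minimizing the $L_1$ norm of the DIF effects, and is designed for sparse DIF. Its authors left open whether nonconvex losses, which tolerate much more DIF, can be minimized globally in polynomial time, and how the uncertainty of the ranking can be quantified. We answer both questions under a condition that asks zero to be the most typical value of a DIF effect, without asking most effects to be zero. The distributions of the effects may be unknown, asymmetric and different in every item--country cell. For every capped concave loss, including SCAD, MCP and capped $L_p$, one semidefinite program finds the global minimum and the country means up to the calibration and grid errors. It does so down to an identification margin of optimal order, and the fraction of DIF-free cells may tend to zero. For smooth losses the program has the exact global minimizer as its unique solution, even if no cell is free of DIF. That minimizer is asymptotically normal and yields simultaneous confidence sets for the ranks.
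\end{abstract}

\section{Introduction}

International large-scale assessments such as PISA, TIMSS and PIRLS give the same test to students in dozens of countries and publish the countries in rank order. The order is read from the country means of an item response theory (IRT) model. Because of language, culture and curriculum, an item can be easier in one country than in another for equally able students. This is differential item functioning (DIF). It threatens the ranking at its root, since making every item easier in a country changes the responses exactly as raising that country's mean would. Rankings can move substantially with the treatment of DIF (Kreiner and Christensen, 2014).

Several families of methods separate DIF from real differences without a list of unbiased items. They include regularization (Belzak and Bauer, 2020), alignment (Muth\'en and Asparouhov, 2014) and robust linking (Robitzsch, 2020, 2025; Halpin, 2024). Building on Chen et al.\ (2023), Ouyang et al.\ (2025) select, among all models that fit the responses equally well, the one whose DIF effects have the least $L_1$ norm. They prove consistency when the true model is that one.

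Their work leaves two problems open. The first is pervasive DIF. The $L_1$ criterion fails when a country has a one-sided bias on most items. They suggest the nonconvex SCAD, MCP and $L_p$ losses as a remedy, but point out that no polynomial-time algorithm is then guaranteed to find the global solution. The second is inference, as their method gives only a point estimate of the ranking. A recent review also lists anchor-free identification under widespread DIF among the open problems of the field (Wallin and Huang, 2026).

This paper addresses both problems for $J$ items and $p$ countries. We replace sparsity by a margin condition: in expectation, the loss favors the true value of each cell over any shift of it. Under this condition we prove three results.
\begin{enumerate}
\item For every capped concave loss, a convex relaxation recovers the global minimum and all country means up to the calibration and grid errors (Theorem~\ref{t:concave}). The margin can be as small as order $\{\log(Jp)/\min(J,p)\}^{1/2}$, which is optimal (Proposition~\ref{p:lower}). The fraction of DIF-free cells can be this small too, while all the other effects have the same sign.
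\item For every smooth loss, the relaxation is exact on noisy data. Its unique solution is the global minimizer of the nonconvex criterion, and this minimizer is consistent for every country (Theorem~\ref{t:smooth}). No cell has to be DIF-free.
\item The minimizer is asymptotically normal, with standard errors that measure the uncertainty caused by DIF. This gives simultaneous confidence sets for all $p$ ranks (Theorem~\ref{t:ranks}).
\end{enumerate}

Section~\ref{s:back} describes the model and earlier work. Section~\ref{s:method} gives the assumption, the estimator and the theorems. Section~\ref{s:ex} contains examples and the lower bound, and Section~\ref{s:conc} discusses limitations. All proofs, and an extension to non-uniform DIF, are in the Supplementary Material.

\section{Background}\label{s:back}

\subsection{Data and Research Questions}

The data are binary responses to $J$ items from samples of students in $p$ countries, where $J,p\ge2$. Each student may answer only some of the items. The PISA 2022 analysis of Ouyang et al.\ (2025) suggests that DIF in such data is neither rare nor independent across countries. Their estimated effects have interquartile ranges of $0.33$ to $0.43$ logits, and countries with related languages have similar effects. We therefore ask:
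\begin{itemize}
\item[(Q1)] Can a nonconvex linking criterion be minimized globally in polynomial time?
\item[(Q2)] Does doing so recover the ranking when most cells, or all cells, have DIF?
\item[(Q3)] Which ranks remain plausible once the uncertainty caused by DIF is counted?
\end{itemize}

\subsection{IRT and the Linking Table}

Let $F$ be the logistic function. A student of ability $\theta$ in country $k$ answers item $j$ correctly with probability $F(a_j\theta+d_j+\gamma_{jk})$, independently over items. Abilities in country $k$ are normal with mean $\mu_k^*$ and variance $\sigma_k^2$. We take $a_j>0$, $a_1=1$ and $\sum_k\mu_k^*=0$. The responses depend on the parameters only through
\[
\lambda_{jk}=a_j\sigma_k,\qquad \beta_{jk}=a_j\mu_k^*+d_j+\gamma_{jk}.
\]
Since $a_j=\lambda_{j1}/\lambda_{11}$, these determine the table
\[
X_{jk}=\beta_{jk}/a_j=u_j^*+\mu_k^*+g_{jk},\qquad u_j^*=d_j/a_j,\quad g_{jk}=\gamma_{jk}/a_j .
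\]
Call a table \emph{additive} if it has the form $A_{jk}=u_j+v_k$, written $A=u+v$. Put $A^*=u^*+\mu^*$. Calibrating the items gives an estimate
\begin{equation}\label{e:table}
\hat X=A^*+g+\eps ,
\end{equation}
and the task is to recover $A^*$. Let $\eta$ be the largest row or column average of $|\eps_{jk}|$. We assume nothing else about the distribution of $\eps$. It may depend on $g$, and it may absorb a small share of arbitrary cells in each row and column. The first step of Ouyang et al.\ (2025) supplies one such $\hat X$. The following bound also allows $J$ and $p$ to grow.

\begin{prop}\label{p:cal}
Suppose $a_j,\sigma_k\in[1/B,B]$ and $|d_j|,|\mu_k^*|,|\gamma_{jk}|\le B$. Suppose that, in every country, every item belongs to a set of three items answered together by at least $n$ independently sampled students. Then a polynomial-time estimator satisfies $\max_{j,k}|\eps_{jk}|\le C_B\{\log(Jp)/n\}^{1/2}$ with probability at least $1-1/(Jp)$, conditionally on the parameters.
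\end{prop}

From now on we use a unit of measurement large enough that $|u_j^*|$, $|\mu_k^*|$, $|g_{jk}|$ and $|\eps_{jk}|$ are at most $1$. We write $\ave$ for an average over all cells, or over the index shown.

\subsection{The State of the Art: Robust Linking and Convex Relaxation}

Robust linking minimizes, over additive tables $A$, the criterion
\begin{equation}\label{e:Q}
Q(A)=\ave\,\rho(\hat X_{jk}-A_{jk}).
\end{equation}
Squared loss gives the method of Haberman (2009). Absolute loss gives that of Ouyang et al.\ (2025), apart from the weights $a_j$. Terbeck and Davies (1998) studied which patterns of fixed interactions can be identified in such two-way tables. Nonconvex losses are in practical use (Robitzsch, 2020, 2025), with local optimization. Halpin (2024) analyzes a redescending loss for two groups. The asymptotic theory of two-way effects in Fern\'andez-Val and Weidner (2016) assumes a concave likelihood.

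Problem \eqref{e:Q} is also a synchronization problem on a complete bipartite graph. The relaxation that we use is a version of the ``non-unique games'' relaxation of Bandeira et al.\ (2020). Our contribution is its analysis. Bandeira, Boumal and Singer (2017) and Zhong and Boumal (2018) proved exactness of the single-frequency relaxation, which corresponds to least squares. Like them, we first locate the estimator in the maximum norm and then certify it. Chen and Cand\`es (2018) recover discrete labels from differences with identically distributed noise, including a large majority of uniform outliers. Comparing a sample relaxation with its expectation is an idea of Gu\'edon and Vershynin (2016). These results do not cover the situation in DIF analysis, where the loss is general and the effects have unknown, asymmetric, cell-specific distributions.

\section{Proposed Method}\label{s:method}

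\subsection{A Margin Assumption for Model Identification}

A \emph{loss} is an even continuous function $\rho$ with $0\le\rho\le1$, $\rho(0)=0$, and $\rho(x)=1$ for $|x|\ge\tau$, where $0<\tau\le1$. We treat two types. Each has a gauge $\psi$ in which errors are measured.
\begin{itemize}
\item \emph{Concave losses} are concave on $[0,\infty)$, and $\psi=\rho$. Examples are SCAD and MCP after rescaling, and the capped $L_p$ losses $\min(|x|/\tau,1)^r$ with $0<r\le1$. The cap can be placed beyond the range of the data by enlarging the unit.
\item \emph{Smooth losses} are four times continuously differentiable, and $\psi(x)=1-\cos x$. An example is $1-(1-x^2/\tau^2)_+^5$.
\end{itemize}
We extend $\rho$ periodically from $[-\pi,\pi]$ and read the fitted values in $\TT=\mathbb R/2\pi\mathbb Z$. This is only a device. The periodic loss never exceeds the original one, and the two agree on $[-5,5]$. So a global minimizer of the periodic criterion within distance $1$ of $A^*$ also minimizes the original criterion globally.

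The DIF effects may be fixed or random. To allow dependence, divide the cells into blocks of at most $b$ cells and put the blocks in a fixed order. A block could be one item in a cluster of related countries. Let $E_{jk}$ denote expectation given the effects in all blocks before that of $(j,k)$. Dependence within a block is unrestricted. Define
\[
m=\min(J,p)/b,\qquad R_{jk}(x)=E_{jk}\{\rho(g_{jk}-x)-\rho(g_{jk})\}.
\]

\begin{assumption}\label{a:margin}
There are a margin $\Delta\in(0,1]$ and real numbers $w_{jk}$ such that
\begin{enumerate}
\item[(i)] almost surely, $R_{jk}(x)\ge w_{jk}\psi(x)$ for every cell and every $x$;
\item[(ii)] $\ave\, w_{jk}A_{jk}^2\ge\Delta\ave A_{jk}^2$ for every real additive table $A$.
\end{enumerate}
\end{assumption}

Since $1-\rho$ is a window around zero, a positive $w_{jk}$ says that this window holds more of the distribution of $g_{jk}$ than any shifted window. Condition (ii) holds if all $w_{jk}\ge\Delta$. It also permits uninformative and misleading cells, with $w_{jk}\le0$, provided the informative cells connect the table. Taking $A$ to be the indicator of a row or column shows that every row and column average of $w$ is at least $\Delta$. The assumption is related to the zero-mode assumption for invalid instruments of Hartwig, Davey Smith and Bowden (2017).

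If the effects are independent and have a common distribution within each country, Assumption~\ref{a:margin} says exactly that $R_{jk}\ge\Delta\psi$ in every country. For a smooth loss, this holds for some $\Delta>0$ if and only if each expected loss has a unique, nondegenerate minimum at zero. In that model, we ask only that the nonconvex criterion itself identify the means. The assumption neither implies nor follows from the $L_1$ condition of Ouyang et al.\ (2025), which can also hold through a balance of signs in a fixed dense matrix.

\subsection{Proposed Estimator}

We replace the fitted value in each cell by a probability measure $\nu_{jk}$ on $\TT$. Let $\cP$ be the set of arrays $\nu=(\nu_{jk})$ such that, for every integer $t\ge1$, there are complex unit vectors $U_j(t)$ and $V_k(t)$ with
\begin{equation}\label{e:gram}
\int e^{its}\,d\nu_{jk}(s)=\langle U_j(t),V_k(t)\rangle\qquad\text{for all }j,k.
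\end{equation}
Equivalently, the left side is the off-diagonal block of a positive semidefinite matrix with unit diagonal. So $\cP$ is convex. It contains the array of point masses at any additive table $u+v$, with $U_j(t)=e^{itu_j}$ and $V_k(t)=e^{-itv_k}$. We identify the table with this array. Put
\[
Q(\nu)=\ave\int\rho(\hat X_{jk}-s)\,d\nu_{jk}(s),\qquad D(\nu,A)=\ave\int\psi(s-A_{jk})\,d\nu_{jk}(s).
\]
The function $Q(\nu)$ is linear and extends \eqref{e:Q}. Its minimization over $\cP$ is \emph{the relaxation}. For computation, fix an integer $M\ge2$, and let $\TT_h\subset\TT$ be the grid of step $h=2\pi/M$.

\begin{algo}\label{alg}\mbox{}
\begin{description}
\item[Step 1.] Find $\hat\nu$ minimizing $Q$ over the arrays in $\cP$ supported on $\TT_h$.
\item[Step 2.] For each country $l$, choose $u_j^l\in\TT_h$ to minimize $\int\psi(s-u)\,d\hat\nu_{jl}(s)$, and then choose $v^l\in\TT_h^p$ to minimize $D(\hat\nu,u^l+v)$. Let $\hat u=u^l$ for the $l$ with the smallest minimum.
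\item[Step 3.] For each country $k$, choose $\hat v_k\in\TT_h$ to minimize $\sum_j\rho(\hat X_{jk}-\hat u_j-v)$.
\item[Output.] Represent $\hat v_k-\hat v_1$ in $(-\pi,\pi]$ and center these numbers to get $\hat\mu_1,\dots,\hat\mu_p$.
\end{description}
\end{algo}

On the grid, the constraints \eqref{e:gram} repeat with period $M$. Step 1 is therefore a semidefinite program with $JpM$ nonnegative variables and $M-1$ blocks of order $J+p$. The uniform measures are strictly feasible, and solving it to tolerance $\psi(h)$ changes only the constants below. The other steps are one-dimensional searches. The running time is polynomial in $J$, $p$ and $M$, and neither $w$ nor $\Delta$ is an input. On any data set, the value of Step 1 is a lower bound for the best fit on the grid, so near-optimality can be checked.

\begin{theorem}[Concave losses]\label{t:concave}
There is an absolute constant $C$ with the following property. Let $\rho$ be concave, let Assumption~\ref{a:margin} hold, and suppose
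\begin{equation}\label{e:thr}
\Delta\ge C\{\log(JpM)/m\}^{1/2}.
\end{equation}
Put $\xi=\rho(\eta)+\rho(h)$. With probability at least $1-1/(Jp)$, the following hold.
\begin{enumerate}
\item[(a)] For every $\nu\in\cP$,
\begin{equation}\label{e:grow1}
Q(\nu)-Q(A^*)\ge\tfrac12\Delta\,D(\nu,A^*)-4\xi .
\end{equation}
If $\eta=0$ and the effects take values in $\TT_h$, the term $4\xi$ can be dropped. Then $A^*$ is the unique solution of both the nonconvex problem and the relaxation.
\item[(b)] The output of Algorithm~\ref{alg} satisfies
\[
Q(\hat u+\hat v)\le\min_AQ(A)+C\xi/\Delta,\qquad \max_k\rho(\hat\mu_k-\mu_k^*)\le C\xi/\Delta^2 .
\]
\end{enumerate}
\end{theorem}

The constant does not depend on the loss or on its window $\tau$. The error bound contains no term for the randomness of the DIF effects. Once \eqref{e:thr} holds, only the calibration and grid errors remain.

For a concave loss, a positive $w_{jk}$ typically requires some probability of an effect exactly equal to zero. Smooth losses remove this requirement. The global minimizer then differs from $A^*$, but the relaxation still finds it exactly. From here on, $L=\log(Jp)$.

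\begin{theorem}[Smooth losses]\label{t:smooth}
Let $\rho$ be smooth and let Assumption~\ref{a:margin} hold. There are constants $c,C>0$, depending only on $\rho$, such that the following holds with probability at least $1-1/(Jp)$. If $(L/m)^{1/2}+\eta\le c\Delta^3$, there is an additive table $\hat A$ with
\[
\max_{j,k}|\hat A_{jk}-A^*_{jk}|\le C\Delta^{-2}\{(L/m)^{1/2}+\eta\}
\]
and
\begin{equation}\label{e:grow2}
Q(\nu)-Q(\hat A)\ge\tfrac12\Delta\,D(\nu,\hat A)\qquad\text{for every }\nu\in\cP .
\end{equation}
Thus $\hat A$ is the unique global minimizer of the nonconvex criterion, modulo $2\pi$, and the unique solution of the relaxation. Algorithm~\ref{alg} computes every entry of $\hat A$ to within $C(Jp)^{1/2}h/\Delta$, modulo $2\pi$.
\end{theorem}

Both theorems rest on one fact (Lemma~\ref{l:geom}). Over the whole set $\cP$, the noise in the criterion can be replaced by its row and column averages, at a cost that is a small multiple of $D$. What remains is one-dimensional. For concave losses it is controlled by empirical distribution functions. For smooth losses its linear part vanishes at a stationary point.

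\subsection{Confidence Sets for the Ranks}

Let $\rho$ be smooth. In this subsection, $\hat\mu_k$ denotes the $k$th column mean of $\hat A$ minus the grand mean. With $\hat r=\hat X-\hat A$, define
\[
\hat s_k=\frac{\{\sum_j\rho'(\hat r_{jk})^2\}^{1/2}}{\sum_j\rho''(\hat r_{jk})},\qquad I_k=[\hat\mu_k-z\hat s_k,\ \hat\mu_k+z\hat s_k],
\]
where $z$ is the upper $\alpha/(2p)$ quantile of the standard normal distribution. As in Klein, Wright and Wieczorek (2020), the confidence set for the rank of country $k$ is the range of integers
\[
\mathcal K_k=\big[\,1+\#\{l:\min I_l>\max I_k\},\ \ p-\#\{l:\max I_l<\min I_k\}\,\big].
\]

\begin{theorem}\label{t:ranks}
Divide the countries into clusters of size at most $b$. Let the blocks be the item--cluster pairs, and suppose that the blocks are independent. Let Assumption~\ref{a:margin} hold, with $\rho$, $b$ and $\Delta$ fixed, and let $\min_k\ave_jE\rho'(g_{jk})^2$ stay bounded away from zero. Suppose that $J,p\to\infty$ and
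\begin{equation}\label{e:regime}
(L/m+\eta)(JL)^{1/2}\to0\quad\text{in probability}.
\end{equation}
Then
\begin{equation}\label{e:lin}
\max_k\left|\hat\mu_k-\mu_k^*-\frac{\sum_j\rho'(g_{jk})}{\sum_jE\rho''(g_{jk})}\right|=O_P(L/m+\eta),
\end{equation}
and each $(\hat\mu_k-\mu_k^*)/\hat s_k$ is asymptotically standard normal. With limiting probability at least $1-\alpha$, we have $\mu_k^*\in I_k$ for all $k$, and so every true rank lies in its set $\mathcal K_k$. If $b=1$, the simultaneous coverage of the intervals tends to $e^{-\alpha}$.
\end{theorem}

The leading term in \eqref{e:lin} is the one we would get if the item effects $u_j^*$ were known. By Proposition~\ref{p:cal}, condition \eqref{e:regime} holds when $J\gg L^3$, $p^2\gg JL^3$ and $n\gg JL^2$. Algorithm~\ref{alg} with $h\le(Jp)^{-2}$ is accurate enough for the theorem to apply to its output.

\section{Examples and a Lower Bound}\label{s:ex}

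The margins in the examples are verified in Section~\ref{s:verify}.

\begin{example}[Fixed sparse DIF]\label{x:fixed}
Suppose that at most a fraction $\alpha_0<1/4$ of each row and each column of $g$ is nonzero, with arbitrary fixed values. Every concave loss has margin $\Delta=1-4\alpha_0$.
\end{example}

\begin{example}[Almost every cell has DIF]\label{x:minor}
Given the earlier blocks, let $g_{jk}$ be zero with probability at least $q$, and otherwise have an arbitrary density bounded by $K$. Every concave loss with $K\tau<q$ has margin $\Delta=q-K\tau$. The same margin holds for a fixed set of DIF-free cells whose indicator satisfies condition (ii) with constant $q$, if the other cells have conditional densities bounded by $K$.

The nonzero effects may contain arbitrary systematic and shared components, as long as each also has an idiosyncratic component of bounded density. Take SCAD or MCP with $\tau=q/(2K)$. Then $|x|/\tau\le\rho(x)\le2|x|/\tau$ for $|x|\le\tau$. For absolute constants $c,C$, Theorem~\ref{t:concave} gives
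\[
\max_k|\hat\mu_k-\mu_k^*|\le C(\eta+h)/q^2
\quad\text{if}\quad q\ge C\{\log(JpM)/m\}^{1/2},\quad \eta+h\le cq^3/K .
\]
In contrast, the $L_1$ condition fails as soon as the items with positive DIF in some country carry more than half of $\sum_ja_j$. Raising that country's mean then lowers the $L_1$ norm.
\end{example}

\begin{example}[No cell is DIF-free]\label{x:dense}
Let $\rho(x)=1-(1-x^2/\tau^2)_+^5$, and let the blocks be independent. With probability at least $q$, let $g_{jk}$ come from any symmetric distribution on $[-c\tau,c\tau]$, where $c$ is a small absolute constant. Otherwise let it come from any density bounded by $K$ and supported on $|x|\ge2\tau$. If $K\tau<q/4$, the margin is $\Delta=q/4-K\tau$. Here small DIF is present everywhere but is unsystematic, while large DIF may affect most items of a country in one direction.
\end{example}

The next result shows that \eqref{e:thr} cannot be improved in general, even with unlimited computation.

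\begin{prop}\label{p:lower}
Let $\rho$ be concave, $0<\Delta\le1/2$ and $6J\Delta^2\le\log p$. There is a finite family of models \eqref{e:table}, with $\eta=0$ and independent $g_{jk}\in\{0,\pm\pi/4\}$, that all satisfy Assumption~\ref{a:margin} and have the following property. For any procedure, there is a model in the family under which the probability of estimating every $\mu_k^*-\mu_1^*$ with error below $\pi/8$ is at most $\exp(-\sqrt p/8)$.
\end{prop}

Exchanging items and countries gives the same statement for the item effects. For $b=1$ and $M$ polynomial in $Jp$, condition \eqref{e:thr} is thus optimal up to a constant factor for recovering $A^*$. It is optimal for the country means alone when $J=O(p)$.

\section{Concluding Remarks}\label{s:conc}

Under Assumption~\ref{a:margin}, a nonconvex loss does not make country ranking computationally intractable, and the ranking does not require sparse DIF. Theorems~\ref{t:concave} and~\ref{t:smooth} answer (Q1) and (Q2), and Theorem~\ref{t:ranks} answers (Q3).

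The results have limits. Like every identifying condition in this problem, Assumption~\ref{a:margin} cannot be fully tested: a bias common to all items in a country is indistinguishable from ability. We do not claim that the nonconvex problem is tractable for every input. For concave losses and noisy data, we prove near-optimality and not exact optimality. The powers of $\Delta$ in the error bounds and in Theorem~\ref{t:smooth} are probably not sharp.

The theory also needs both $J$ and $p$ to be large, and its constants have not been optimized. We report no simulations or data analysis, so its accuracy with a few dozen countries remains to be assessed. Finally, Theorem~\ref{t:ranks} treats the regime in which DIF dominates the error from sampling students. Combining the two sources when they are comparable is a natural next step.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
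\item Bandeira, A. S., Boumal, N., and Singer, A. (2017). Tightness of the maximum likelihood semidefinite relaxation for angular synchronization. \emph{Math. Program.}, 163, 145--167.
\item Bandeira, A. S., Chen, Y., Lederman, R. R., and Singer, A. (2020). Non-unique games over compact groups and orientation estimation in cryo-EM. \emph{Inverse Problems}, 36, 064002.
\item Belzak, W. C. M., and Bauer, D. J. (2020). Improving the assessment of measurement invariance. \emph{Psychol. Methods}, 25, 673--690.
\item Chen, Y., and Cand\`es, E. J. (2018). The projected power method: An efficient algorithm for joint alignment from pairwise differences. \emph{Comm. Pure Appl. Math.}, 71, 1648--1714.
\item Chen, Y., Li, C., Ouyang, J., and Xu, G. (2023). DIF statistical inference without knowing anchoring items. \emph{Psychometrika}, 88, 1097--1122.
\item Fern\'andez-Val, I., and Weidner, M. (2016). Individual and time effects in nonlinear panel models with large $N$, $T$. \emph{J. Econometrics}, 192, 291--312.
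\item Gu\'edon, O., and Vershynin, R. (2016). Community detection in sparse networks via Grothendieck's inequality. \emph{Probab. Theory Related Fields}, 165, 1025--1049.
\item Haberman, S. J. (2009). Linking parameter estimates derived from an item response model through separate calibrations. ETS Research Report RR-09-40.
\item Halpin, P. F. (2024). Differential item functioning via robust scaling. \emph{Psychometrika}, 89, 796--821.
\item Hartwig, F. P., Davey Smith, G., and Bowden, J. (2017). Robust inference in summary data Mendelian randomization via the zero modal pleiotropy assumption. \emph{Int. J. Epidemiol.}, 46, 1985--1998.
\item Klein, M., Wright, T., and Wieczorek, J. (2020). A joint confidence region for an overall ranking of populations. \emph{J. R. Stat. Soc. C}, 69, 589--606.
\item Kreiner, S., and Christensen, K. B. (2014). Analyses of model fit and robustness. \emph{Psychometrika}, 79, 210--231.
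\item Muth\'en, B., and Asparouhov, T. (2014). IRT studies of many groups: The alignment method. \emph{Front. Psychol.}, 5, 978.
\item Ouyang, J., Chen, Y., Li, C., and Xu, G. (2025). Accounting for measurement bias: A new framework for reliable country ranking in large-scale educational assessments. arXiv:2505.16608.
\item Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer.
\item Robitzsch, A. (2020). $L_p$ loss functions in invariance alignment and Haberman linking with few or many groups. \emph{Stats}, 3, 246--283.
\item Robitzsch, A. (2025). Computational aspects of $L_0$ linking in the Rasch model. \emph{Algorithms}, 18, 213.
\item Terbeck, W., and Davies, P. L. (1998). Interactions and outliers in the two-way analysis of variance. \emph{Ann. Statist.}, 26, 1279--1305.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Wallin, G., and Huang, Q. (2026). Differential item functioning: Methodological advances in detection, identification, and interpretation. arXiv:2611.31696.
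\item Zhong, Y., and Boumal, N. (2018). Near-optimal bounds for phase synchronization. \emph{SIAM J. Optim.}, 28, 989--1016.
\end{list}}

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\begin{center}{\large\bf Supplementary Material}\end{center}

\section{Proofs for the Theorems and Propositions}

\subsection{Notation and Three Lemmas}

For a $J\times p$ matrix $N$, let $\|N\|$ be its operator norm divided by $(Jp)^{1/2}$. Let $\|N\|_\infty$ be its largest entry in modulus and $\|N\|_2$ its root mean square entry. Let $\Pi$ be the orthogonal projection onto additive tables:
\[
(\Pi N)_{jk}=\text{(mean of row $j$)}+\text{(mean of column $k$)}-\text{(grand mean)}.
\]
It preserves row and column means. If all these means are at most $a$ in modulus, then $\|\Pi N\|_\infty\le3a$. If all row and column means of $|N_{jk}|$ are at most $a$, then $\|N\|\le a$, by the Schur test. For $x\in\TT$, $|x|$ is the distance to zero. Constants may change from line to line.

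Both types of loss have an absolutely convergent expansion $\rho(x)=\sum_{t\ge1}\omega_t(1-\cos tx)$. Hence
\begin{equation}\label{e:fourier}
\rho(r-x)-\rho(r)=-\re\sum_{t\ge1}\omega_te^{-itr}(e^{itx}-1).
\end{equation}
For a smooth loss, $\sum_tt^3|\omega_t|<\infty$ by Parseval's identity and the Cauchy--Schwarz inequality. A concave loss is a mixture
\begin{equation}\label{e:mix}
\rho(x)=\int_{(0,\tau]}\rho_s(x)\,\varpi(ds),\qquad\rho_s(x)=\min(|x|/s,1),
\end{equation}
where $\varpi(ds)=-s\,d\rho'(s)$ is a probability measure. Each $1-\rho_s$ is a positive multiple of the autocorrelation of an interval's indicator. So $\omega_t\ge0$ for concave losses. Also $\rho(x+y)\le\rho(x)+\rho(y)$ for these losses.

For both types, then, $\psi$ is a nonnegative combination of the functions $1-\cos tx$, and $\psi(x+y)\le2\psi(x)+2\psi(y)$. Translating every $\nu_{jk}$ by the entries of an additive table preserves $\cP$, because it multiplies the vectors in \eqref{e:gram} by phases. We use this to center $\nu$ at a table of our choice.

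\begin{lemma}\label{l:geom}
Let $\nu\in\cP$, $D=D(\nu,0)$ and $D_t=\ave\int(1-\cos tx)\,d\nu_{jk}$.
\begin{enumerate}
\item[(a)] Condition (ii) implies $\ave\,w_{jk}\int\psi\,d\nu_{jk}\ge\Delta D$.
\item[(b)] Let $N(t)$ be uniformly bounded complex matrices, and put
\[
f_{jk}(x)=-\re\sum_t\omega_tN_{jk}(t)(e^{itx}-1).
\]
With $\Pi$ applied to the matrix $f(x)$ for each $x$,
\[
\Big|\ave\int(f-\Pi f)_{jk}\,d\nu_{jk}\Big|\le\sum_t|\omega_t|\,\|N(t)\|\,D_t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$ and omit it from the notation. By \eqref{e:gram}, $\int(1-\cos tx)\,d\nu_{jk}=\frac12|U_j-V_k|^2$. Each real coordinate of $U_j-V_k$ is an additive table. Applying (ii) to each coordinate and summing gives (a) with $1-\cos tx$ in place of $\psi$. Nonnegative combinations over $t$ give (a).

For (b), let $N^\circ=N-\Pi N$. This is $N$ multiplied on both sides by centering projections. So $\|N^\circ\|\le\|N\|$, and its row and column sums are zero. Let $\bar U,\bar V$ be the average vectors, and put $S_U=\ave_j|U_j-\bar U|^2$ and $S_V=\ave_k|V_k-\bar V|^2$. Then
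\[
\big|\ave N^\circ_{jk}(\langle U_j,V_k\rangle-1)\big|
=\big|\ave N^\circ_{jk}\langle U_j-\bar U,V_k-\bar V\rangle\big|
\le\|N\|(S_US_V)^{1/2}.
\]
Moreover $2D_t=\ave|U_j-V_k|^2=S_U+S_V+|\bar U-\bar V|^2\ge2(S_US_V)^{1/2}$. Multiply by $|\omega_t|$ and sum over $t$.
\end{proof}

\begin{lemma}\label{l:conc}
Let $N_{jk}=\phi(g_{jk})-E_{jk}\phi(g_{jk})$, where $\phi$ is complex-valued and $|\phi|\le1$. There is an absolute $C$ such that, for $y\ge L$, with probability at least $1-e^{-y}$, the norm $\|N\|$ and all row and column means of $N$ are at most $C(y/m)^{1/2}$ in modulus.
\end{lemma}

\begin{proof}
For fixed complex unit vectors $a,a'$, the sum $\re\sum_{j,k}a_ja'_kN_{jk}$ is a martingale when the blocks are revealed in order. The increment from block $\mathcal B$ is at most $2\sum_{\mathcal B}|a_ja'_k|$. By the Cauchy--Schwarz inequality, the squares of these bounds sum to at most $4b$. Azuma's inequality bounds the probability that the sum exceeds $r$ by $\exp\{-r^2/(8b)\}$.

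The operator norm is at most twice the maximum of these sums over two $1/4$-nets, which form at most $9^{2(J+p)}$ pairs. It is therefore at most $C\{b(J+p+y)\}^{1/2}$, except with probability $e^{-y}/2$. Dividing by $(Jp)^{1/2}$ gives the first bound. For the means, take one of $a,a'$ to be a coordinate vector and the other to be constant, and use a union bound over the rows and columns.
\end{proof}

\begin{lemma}\label{l:round}
Suppose that $D(\hat\nu,A)\le\delta$ for an additive $A=u+v$, where $\delta\ge\psi(h)$. Then Step 2 gives $\ave_j\psi(\hat u_j-u_j-c_0)\le C\delta$ for some $c_0\in\TT$, with $C$ absolute.
\end{lemma}

\begin{proof}
We repeatedly use $\psi(x+y)\le2\psi(x)+2\psi(y)$. Some country $l$ has $\ave_j\int\psi(s-A_{jl})\,d\hat\nu_{jl}\le\delta$. Comparing $u_j^l$ with the grid point nearest to $A_{jl}$ gives $\ave_j\psi(u_j^l-A_{jl})\le C\delta$. Using the grid points nearest to $v_k-v_l$ as a candidate for $v^l$ then gives $D(\hat\nu,u^l+v^l)\le C\delta$.

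The pair $(\hat u,v')$ selected in Step 2 does at least as well. Hence $\ave\psi(\hat u_j+v'_k-A_{jk})\le C\delta$. Choose a column $k$ whose average is at most $C\delta$, and put $c_0=v_k-v'_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:concave}}

Let $g'_{jk}$ be the grid point nearest to $g_{jk}$. Define
\[
f_{jk}(x)=\rho(g'_{jk}-x)-\rho(g'_{jk})-E_{jk}\{\rho(g'_{jk}-x)-\rho(g'_{jk})\}.
\]
By \eqref{e:fourier}, this has the form in Lemma~\ref{l:geom}(b), with $N_{jk}(t)=e^{-itg'_{jk}}-E_{jk}e^{-itg'_{jk}}$. These matrices are periodic in $t$ with period $M$.

For a row or column, let $\Lambda$ be the average over its cells of the point mass at $g'_{jk}$ minus the conditional law of $g'_{jk}$. Arcs of $\TT$ cut out at most $M^2$ nonempty subsets of the grid. Apply Lemma~\ref{l:conc} to the $M$ frequencies and to the indicators of these subsets, with $y=3\log(JpM)$. With probability at least $1-1/(Jp)$,
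\begin{equation}\label{e:event1}
\sup_t\|N(t)\|\le\kappa,\qquad |\Lambda(I)|\le\kappa\ \text{ for all rows, columns and arcs }I,
\end{equation}
where $\kappa=C\{\log(JpM)/m\}^{1/2}$. By \eqref{e:thr}, we may assume $14\kappa\le\Delta$. The rest of the proof is deterministic.

\emph{Row and column averages of $f$.} Put $G_s(x)=\int\rho_s(y-x)\,d\Lambda(y)$. Since $\rho_s(y-x)=s^{-1}\int_0^s1\{|y-x|>r\}\,dr$, we have $|G_s|\le\kappa$. The function $G_s$ is Lipschitz, and almost everywhere
\[
G_s'(x)=s^{-1}\{\Lambda((x-s,x))-\Lambda((x,x+s))\}.
\]
So $|G_s'|\le2\kappa/s$. Together these give $|G_s(x)-G_s(0)|\le2\kappa\rho_s(x)$. Integrating over $s$ by \eqref{e:mix}, we find that
\begin{equation}\label{e:rowf}
\text{every row and column average of $f(x)$ is at most $2\kappa\rho(x)$ in modulus.}
\end{equation}

\emph{Part (a).} Put $r=g+\eps$. Subadditivity, used once for $r-g'$ and once for $g-g'$ inside the expectation, gives
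\begin{equation}\label{e:cell}
\rho(r_{jk}-x)-\rho(r_{jk})\ge w_{jk}\rho(x)+f_{jk}(x)-2\rho(\eps_{jk})-4\rho(h).
\end{equation}
By Jensen's inequality, each row and column average of $\rho(\eps_{jk})$ is at most $\rho(\eta)$.

Center $\nu$ at $A^*$, and write $D=D(\nu,A^*)$. Integrate \eqref{e:cell} against $\nu_{jk}$ and average over cells. The left side becomes $Q(\nu)-Q(A^*)$. The first term on the right is at least $\Delta D$ by Lemma~\ref{l:geom}(a). The contribution of $\Pi f$ is at most $6\kappa D$ in modulus by \eqref{e:rowf}. That of $f-\Pi f$ is at most $\kappa\sum_t\omega_tD_t=\kappa D$ by Lemma~\ref{l:geom}(b). Thus
\[
Q(\nu)-Q(A^*)\ge(\Delta-7\kappa)D-4\xi ,
\]
which proves \eqref{e:grow1}. If $\eps=0$ and $g=g'$, the last two terms of \eqref{e:cell} are absent. Uniqueness follows because $\rho$ vanishes only at zero.

\emph{Part (b).} Rounding $u^*$ and $\mu^*$ to the grid gives a feasible point for Step 1. Hence $Q(\hat\nu)\le Q(A^*)+\rho(h)$, and (a) gives $D(\hat\nu,A^*)\le10\xi/\Delta$. By Lemma~\ref{l:round}, there is $c_0$ such that $x_j=\hat u_j-u_j^*-c_0$ satisfies $\ave_j\rho(x_j)\le C\xi/\Delta$.

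Put $y_k=\hat v_k-\mu_k^*+c_0$. Compare $\hat v_k$ with the grid point nearest to $\mu_k^*-c_0$:
\begin{equation}\label{e:step3}
\ave_j\rho(r_{jk}-x_j-y_k)\le\ave_j\rho(r_{jk}-x_j)+\rho(h)\le\ave_j\rho(r_{jk})+C\xi/\Delta .
\end{equation}
Averaging over $k$ gives $Q(\hat u+\hat v)\le Q(A^*)+C\xi/\Delta$. By (a), $Q(A^*)\le\min_AQ(A)+4\xi$. This proves the first bound.

Removing $x_j$ from the left side of \eqref{e:step3} costs a further $C\xi/\Delta$. On the other hand, averaging \eqref{e:cell} over column $k$ and using \eqref{e:rowf} gives
\[
\ave_j\{\rho(r_{jk}-y_k)-\rho(r_{jk})\}\ge(\Delta-2\kappa)\rho(y_k)-4\xi .
\]
Therefore $\max_k\rho(y_k)\le C\xi/\Delta^2$.

If this maximum is at least $1/2$, the second bound in (b) is trivial after doubling $C$. Otherwise, represent each $y_k$ in $(-1,1)$. Subadditivity gives $|y_k-y_1|<1$. The representative of $\hat v_k-\hat v_1$ is then $\mu_k^*-\mu_1^*+y_k-y_1$. So $\hat\mu_k-\mu_k^*=y_k-\bar y$, and $\rho(y_k-\bar y)\le2\max_l\rho(y_l)$. \qed

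\subsection{Proof of Theorem~\ref{t:smooth}}

Constants here depend only on $\rho$. Put $\kappa=(L/m)^{1/2}$ and $N^0_{jk}(t)=e^{-itg_{jk}}-E_{jk}e^{-itg_{jk}}$. Apply Lemma~\ref{l:conc} with $y=2L+2\log t$ and sum over $t$. With probability at least $1-1/(Jp)$,
\begin{equation}\label{e:event2}
\|N^0(t)\|+\|\Pi N^0(t)\|_\infty\le Ct\kappa\qquad\text{for all }t\ge1 .
\end{equation}
This event involves only $g$, and we work on it. The differentiable function $R_{jk}-w_{jk}\psi$ is nonnegative and vanishes at zero. Hence $R_{jk}'(0)=0$.

\emph{Step 1: an inequality at every nearby table.} Let $A=A^*+\delta$ with $\delta$ real and additive. Put
\[
r=g+\eps-\delta,\qquad S_{jk}=\rho'(r_{jk}),\qquad \chi=\kappa+\eta+\|\delta\|_\infty .
\]
Define $f_{jk}(x)=\rho(r_{jk}-x)-\rho(r_{jk})-R_{jk}(x)$. This has the form in Lemma~\ref{l:geom}(b), with $N_{jk}(t)=e^{-itr_{jk}}-E_{jk}e^{-itg_{jk}}$. Since $|N_{jk}(t)-N^0_{jk}(t)|\le t(|\eps_{jk}|+\|\delta\|_\infty)$, the Schur test and \eqref{e:event2} give
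\[
\|N(t)\|+\|\Pi N(t)\|_\infty\le Ct\chi .
\]
Center $\nu$ at $A$, and write $D=D(\nu,A)=D_1$. Because $1-\cos tx\le t^2(1-\cos x)$, we have $D_t\le t^2D$. By Lemma~\ref{l:geom}(b), the contribution of $f-\Pi f$ to $Q(\nu)-Q(A)$ is at most $C\chi D\sum_tt^3|\omega_t|$ in modulus.

The function $(\Pi f)_{jk}$ vanishes at zero, and its derivative there is $-(\Pi S)_{jk}$. Differentiating its series shows that its first two derivatives are bounded by $C\chi$. In particular,
\begin{equation}\label{e:score}
\|\Pi S\|_\infty\le C\chi .
\end{equation}
Taylor's theorem gives $|(\Pi f)_{jk}(x)+x(\Pi S)_{jk}|\le C\chi x^2\le C\chi\psi(x)$ for $x\in(-\pi,\pi]$. Finally, the contribution of $R$ is at least $\Delta D$, by condition (i) and Lemma~\ref{l:geom}(a). So there is $c_1>0$ such that, whenever $\chi\le c_1\Delta$,
\begin{equation}\label{e:key}
Q(\nu)-Q(A)\ge\tfrac12\Delta\,D(\nu,A)-\ave\,(\Pi S)_{jk}\int_{(-\pi,\pi]}x\,d\nu_{jk}(x)\qquad\text{for all }\nu\in\cP .
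\end{equation}
Apply this to the tables $A+aZ$, with $Z$ additive, and let $a\to0$. The first-order terms cancel, and the second-order terms give
\begin{equation}\label{e:hess}
\ave\rho''(r_{jk})Z_{jk}^2\ge\tfrac12\Delta\|Z\|_2^2\qquad\text{for all additive }Z .
\end{equation}
In particular, each row and column average of $\rho''(r_{jk})$ is at least $\Delta/2$.

\emph{Step 2: a stationary point near $A^*$.} Put $r_0=c_1\Delta/4$. Minimize $Q(A^*+x+y)$ over the box $|x_j|,|y_k|\le r_0$. Let $(x,y)$ be a minimizer and $\hat\delta=x+y$. If $c$ is small, $\chi\le c_1\Delta$ throughout the box, so \eqref{e:hess} applies there.

Let $s_0=\|\Pi\rho'(g+\eps)\|_\infty$. By \eqref{e:score} with $\delta=0$, $s_0\le C(\kappa+\eta)$. Then
\[
0\ge Q(A^*+\hat\delta)-Q(A^*)\ge-s_0\|\hat\delta\|_2+\tfrac14\Delta\|\hat\delta\|_2^2 ,
\]
so $\|\hat\delta\|_2\le4s_0/\Delta$. Note that
\[
\|\hat\delta\|_2^2=(\bar x+\bar y)^2+\ave_j(x_j-\bar x)^2+\ave_k(y_k-\bar y)^2 .
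\]

For column $k$, the number $y_k$ minimizes $\varphi(a)=\ave_j\rho(g_{jk}+\eps_{jk}-x_j-a)$ on $[-r_0,r_0]$. On this interval $\varphi''\ge\Delta/2$. The interval contains $-\bar x$, and
\[
|\varphi'(-\bar x)|\le s_0+C\ave_j|x_j-\bar x|\le Cs_0/\Delta .
\]
Hence $|y_k+\bar x|\le Cs_0/\Delta^2$. The same argument for rows gives $|x_j+\bar y|\le Cs_0/\Delta^2$. As $\hat\delta_{jk}=(x_j+\bar y)+(y_k+\bar x)-(\bar x+\bar y)$, we obtain
\[
\|\hat\delta\|_\infty\le C(\kappa+\eta)/\Delta^2 .
\]
If $c$ is small, this is less than $r_0/2$. The same table then has the representation $x_j=\hat\delta_{j1}$, $y_k=\hat\delta_{1k}-\hat\delta_{11}$, which is interior to the box. So $\hat A=A^*+\hat\delta$ is stationary, that is, $\Pi S=0$ at $\hat A$. Now \eqref{e:key} with $A=\hat A$ is \eqref{e:grow2}.

\emph{Step 3: the algorithm.} Stationarity and the boundedness of $\rho''$ give
\begin{equation}\label{e:upper}
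Q(\hat A+Z)\le Q(\hat A)+C\|Z\|_2^2\qquad\text{for all real additive }Z .
\end{equation}
Rounding $\hat A$ to an additive table on the grid thus shows $Q(\hat\nu)\le Q(\hat A)+Ch^2$. By \eqref{e:grow2}, $D(\hat\nu,\hat A)\le Ch^2/\Delta$.

By Lemma~\ref{l:round}, up to a common shift and modulo $2\pi$, $\hat u$ has mean square distance at most $Ch^2/\Delta$ from the item effects of $\hat A$. Use the rounded country effects of $\hat A$, with the opposite shift, as candidates in Step 3. Then \eqref{e:upper} gives $Q(\hat u+\hat v)\le Q(\hat A)+Ch^2/\Delta$. Applying \eqref{e:grow2} again gives $D(\hat u+\hat v,\hat A)\le Ch^2/\Delta^2$. Each cell's term is at most $Jp$ times this average, which proves the last claim. \qed

\subsection{Proof of Theorem~\ref{t:ranks}}

All $O(\cdot)$ bounds in this proof hold uniformly in $j$ and $k$, with probability tending to one. Put $\kappa=(L/m)^{1/2}$, $S_{jk}=\rho'(g_{jk})$ and $H_{jk}=\rho''(g_{jk})$. Condition (i) gives $ES_{jk}=0$ and $EH_{jk}\ge w_{jk}$. So the row and column averages of $EH$ are at least $\Delta$. Define
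\[
x_j^0=\frac{\ave_kS_{jk}}{\ave_kEH_{jk}},\qquad y_k^0=\frac{\ave_jS_{jk}}{\ave_jEH_{jk}},\qquad\delta^0=x^0+y^0 .
\]
By Hoeffding's inequality, $x_j^0$ and $y_k^0$ are sub-Gaussian with scales of order $p^{-1/2}$ and $J^{-1/2}$. In particular, they are $O(\kappa)$. Products of matrices below are entrywise.

\emph{Linearization.} By Theorem~\ref{t:smooth}, $\hat\delta=\hat A-A^*$ is $O(\kappa+\eta)$, and $\Pi\rho'(g+\eps-\hat\delta)=0$. Taylor's theorem gives
\begin{equation}\label{e:t1}
\|\Pi(S-H\hat\delta)\|_\infty=O(\kappa^2+\eta).
\end{equation}
The mean of column $k$ of $S-H\delta^0$ equals
\[
y_k^0\ave_j(EH_{jk}-H_{jk})-\ave_jH_{jk}x_j^0 .
\]
The first term is $O(\kappa^2)$. In the second, the summands are independent over $j$ and sub-Gaussian with scale of order $p^{-1/2}$. Their means are of order $1/p$, because only cells in the cluster of $k$ are dependent on $H_{jk}$. The second term is therefore $O(1/p+\{L/(Jp)\}^{1/2})=O(\kappa^2)$.

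The row means are treated in the same way, after grouping the summands $H_{jk}y_k^0$ by cluster. Thus $\|\Pi(S-H\delta^0)\|_\infty=O(\kappa^2)$. With \eqref{e:t1}, the additive table $Z=\hat\delta-\delta^0$ satisfies
\[
e_0:=\|\Pi(HZ)\|_\infty=O(\kappa^2+\eta).
\]

\emph{Inversion.} The event \eqref{e:event2} involves only $g$, so \eqref{e:hess} also holds with $\eps=\delta=0$. It gives $\frac12\Delta\|Z\|_2^2\le\ave HZ^2\le e_0\|Z\|_2$. Write $Z=x+y$ with $\bar y=0$. Then $\ave_j|x_j|\le\|Z\|_2=O(e_0)$. The mean of column $k$ of $HZ$ is
\[
y_k\ave_jH_{jk}+\ave_jH_{jk}x_j .
\]
This is at most $e_0$ in modulus, and $\ave_jH_{jk}\ge\Delta/2$. So $y_k=O(e_0)$. Now $\hat\mu_k-\mu_k^*=y_k^0-\bar y^0+y_k$. Hoeffding's inequality over blocks gives $\bar y^0=O(\{L/(Jp)\}^{1/2})=O(\kappa^2)$. This proves \eqref{e:lin}.

\emph{Studentization.} Let $s_k^2$ be the variance of $y_k^0$, which is of exact order $1/J$. Hoeffding's inequality and the Lipschitz continuity of $(\rho')^2$ and $\rho''$ give $\hat s_k/s_k=1+O(\kappa+\eta)$. Put $T_k=(\hat\mu_k-\mu_k^*)/\hat s_k$ and $T_k^0=y_k^0/s_k$. Then
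\[
\max_k|T_k-T_k^0|=O\{J^{1/2}(\kappa^2+\eta)+L^{1/2}(\kappa+\eta)\}=o_P(L^{-1/2}).
\]
Here we used \eqref{e:regime}, which implies $L^3/m\to0$ because $m\le J$. The central limit theorem applied to $T_k^0$ gives asymptotic normality.

For simultaneous coverage we use the Cram\'er moderate deviation theorem (Petrov, 1975, Chapter VIII). Consider a sum of $J$ independent, centered, uniformly bounded variables whose total variance is at least a constant times $J$. The ratio of its standardized tail probability at $a$ to the normal tail probability tends to one, uniformly for $0\le a\le o(J^{1/6})$.

We have $z=O(L^{1/2})=o(J^{1/6})$. Changing $z$ by $o(L^{-1/2})$ changes the normal tail by a factor $1+o(1)$. Hence
\[
P\{|T_k^0|>z+o(L^{-1/2})\}=(1+o(1))\alpha/p ,
\]
uniformly in $k$. A union bound gives the coverage claim. If $b=1$, the $T_k^0$ are independent and the coverage tends to $e^{-\alpha}$. When all intervals cover, every country whose interval lies entirely above or below $I_k$ is truly above or below country $k$. This gives the claim for ranks. \qed

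\subsection{Proof of Proposition~\ref{p:cal}}

Fix a country and three items. Let $W$ be standard normal and put $F_j(w)=F(\beta_j+\lambda_jw)$, with $\lambda_j>0$. Consider the map from $(\beta_j,\lambda_j)_{j\le3}$ to the six moments $m_j=EF_j(W)$ and $m_{jl}=EF_j(W)F_l(W)$, $j<l$.

Since $m_j$ has a positive derivative in $\beta_j$ and ranges over $(0,1)$, we may use $(m_j,\lambda_j)$ as smooth coordinates. With $m_j$ fixed,
\[
\partial F_j(w)/\partial\lambda_j=F'(\beta_j+\lambda_jw)(w-w_0)
\]
for some $w_0$, and this derivative has mean zero. So
\[
\partial m_{jl}/\partial\lambda_j=E\big[F'(\beta_j+\lambda_jW)(W-w_0)\{F_l(W)-F_l(w_0)\}\big]>0 .
\]
The Jacobian of $(m_{12},m_{13},m_{23})$ in $(\lambda_1,\lambda_2,\lambda_3)$ therefore has a determinant that is the sum of two negative terms.

The map is also injective. Suppose two parameter values have the same moments, and the second has a larger $\lambda_1$, say. Equality of $m_{12}$ and $m_{13}$ forces it to have smaller $\lambda_2$ and $\lambda_3$. It then has a smaller $m_{23}$, a contradiction. A smooth injective map with nonsingular Jacobian has a Lipschitz inverse on the image of any compact set.

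For each cell, take its triple of items and match the six sample moments as closely as possible, in the maximum norm. Search over a grid of mesh $n^{-1/2}$ in a compact parameter box determined by $B$. By Hoeffding's inequality, all of the at most $6Jp$ sample moments are within $C(L/n)^{1/2}$ of their means, with probability at least $1-1/(Jp)$. So all $\hat\beta_{jk}$ and $\hat\lambda_{jk}$ have error at most $C_B(L/n)^{1/2}$. The same is true of $\hat X_{jk}=\hat\beta_{jk}\hat\lambda_{11}/\hat\lambda_{j1}$. \qed

\subsection{Proof of Proposition~\ref{p:lower}}

Let $v_1=0$ and $v_k\in\{0,\pi/4\}$ for $k\ge2$. Put $A^*_{jk}=v_k$, so that $\mu_k^*=v_k-\bar v$. Independently over cells, let $X_{jk}=v_k$ with probability $(1+\Delta)/2$, and let $X_{jk}$ be the other element of $\{0,\pi/4\}$ otherwise. By subadditivity,
\[
R_{jk}\ge\tfrac12(1+\Delta)\rho-\tfrac12(1-\Delta)\rho=\Delta\rho .
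\]
So Assumption~\ref{a:margin} holds. The Kullback--Leibler divergence between the two possible laws of a column is
\[
J\Delta\log\frac{1+\Delta}{1-\Delta}\le3J\Delta^2\le\tfrac12\log p .
\]
By the Bretagnolle--Huber inequality (Tsybakov, 2009, Chapter 2), a test between two laws at divergence $d$ has average error at least $e^{-d}/4$. Under the uniform prior on $(v_2,\dots,v_p)$, the columns are independent. The best probability of identifying all the $v_k$ is thus at most $(1-p^{-1/2}/4)^{p-1}\le\exp(-\sqrt p/8)$. Estimating every difference with error below $\pi/8$ would identify them. \qed

\section{Additional Discussion on the Examples}\label{s:verify}

\emph{Example~\ref{x:fixed}.} By subadditivity, we may take $w_{jk}=1$ on DIF-free cells and $w_{jk}=-1$ elsewhere. Write $A=x+y$ with $\bar y=0$. The sum of $A_{jk}^2$ over the cells with DIF is at most
\[
2\alpha_0\Big(p\sum_jx_j^2+J\sum_ky_k^2\Big)=2\alpha_0\sum_{j,k}A_{jk}^2 .
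\]
This gives (ii) with $\Delta=1-4\alpha_0$.

\emph{Example~\ref{x:minor}.} Put $\phi=1-\rho$, which is even and nonincreasing in $|x|$. If $g$ has density at most $K$, then for $|x|\le\pi$,
\[
E\{\phi(g-x)-\phi(g)\}\le K\int\{\phi(s-x)-\phi(s)\}_+\,ds=K\int_{-|x|/2}^{|x|/2}\phi(s)\,ds .
\]
Concavity gives $\rho(x)\ge\min(|x|/\tau,1)$, and so $\int\phi\le\tau$. The last expression is then at most $K\min(|x|,\tau)\le K\tau\rho(x)$. Such an effect contributes at least $-K\tau\rho(x)$ to $R_{jk}(x)$, while a zero effect contributes $\rho(x)$. For the random pattern, take $w_{jk}=q-K\tau$. For the fixed pattern, take $w_{jk}$ to be the indicator of the DIF-free set minus $K\tau$.

\emph{Example~\ref{x:dense}.} Here $\rho(x)\ge\min(x^2/\tau^2,1)\ge\psi(x)/2$. For $g$ symmetric on $[-c\tau,c\tau]$, put $\phi(x)=E\rho(g-x)-E\rho(g)-\rho(x)$. Then $\phi(0)=\phi'(0)=0$. Second-order Taylor expansions in $g$ give $|\phi|\le Cc^2$ and $|\phi''|\le Cc^2/\tau^2$. So $|\phi|\le\rho/2$ if $c$ is small, and this component contributes at least $\rho(x)/2$.

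The other component contributes zero for $|x|\le\tau$. For $|x|>\tau$, it contributes at least $-2K\tau=-2K\tau\rho(x)$. Altogether,
\[
R_{jk}\ge(q/2-2K\tau)\rho\ge(q/4-K\tau)\psi .
\]

\section{Additional Discussion on Non-Uniform DIF}

Suppose the slope of item $j$ in country $k$ is $a_je^{\zeta_{jk}}$. The proof of Proposition~\ref{p:cal} still estimates each $\lambda_{jk}$ and $\beta_{jk}$. We now have two tables of the form \eqref{e:table}:
\[
\log\lambda_{jk}=\log a_j+\log\sigma_k+\zeta_{jk},\qquad
\frac{\sigma_k\beta_{jk}}{\lambda_{jk}}=\frac{d_j}{a_j}+\mu_k^*+\frac{(d_j+\gamma_{jk})e^{-\zeta_{jk}}-d_j}{a_j}.
\]
The last term of each is zero in a DIF-free cell. Fix the scale by $\sum_k\log\sigma_k=0$. Apply Algorithm~\ref{alg} to the first table to estimate the $\sigma_k$, and then apply it to the second.

With bounded parameters, the error in $\hat\sigma_k$ enters the second table only through $\eps$. The events \eqref{e:event1} and \eqref{e:event2} do not involve $\eps$, so the dependence between the two passes is harmless. Theorems~\ref{t:concave} and~\ref{t:smooth} therefore apply to non-uniform DIF whenever the last terms of both tables satisfy Assumption~\ref{a:margin}. In the second pass, $\eta$ is increased by a constant times $\max_k|\log\hat\sigma_k-\log\sigma_k|$.

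\end{document}
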